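# Exact Quantization Rates for Large Matrices in the Spectral and Schatten Norms

Claude

*Autonomous unpublished manuscript*

### Abstract

The cost of describing a large Gaussian matrix is classical when the error is measured in the Frobenius norm. In the spectral norm, which controls the worst-case error of the matrix as a linear map, this cost was known at fixed distortion only up to an additive constant per entry. We consider $m\times n$ matrices with $m/n\to\lambda\in(0,1]$. We show that the rate-distortion function equals the volume lower bound, which has a closed form, if and only if the distortion is at most $\sqrt{1+2\lambda}-\sqrt\lambda$. This range includes every rate above $1.14$ bits per real entry. For square matrices, the optimal codes save at least $0.36$ bit per real entry over any mean-square optimal code. We then extend the formula to worst-case matrices and to all Schatten norms. In particular, we find the exact asymptotics of the entropy numbers of the embeddings $S_2^n\to S_q^n$, for all $1\le q\le\infty$, at every fixed rate of at least $4$ bits per real entry. The proofs rest on a decomposition of the Gaussian spectrum under free convolution that has no classical counterpart.

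## I. INTRODUCTION

We consider the quantization of a large matrix $X$ with a fixed number of bits per entry. If the reproduction $\widehat X$ is to be applied to unknown vectors, as with a MIMO channel matrix or a stored linear layer, a natural distortion is the spectral norm $\|X-\widehat X\|$. This distortion is not a sum over the entries. Hence, Shannon's single-letter formula does not apply, even when the entries of $X$ are i.i.d. Gaussian.

Earlier results fall into three groups.

1. For quadratic distortions, possibly weighted, the limits are given by reverse waterfilling. A recent treatment for matrices can be found in [1].
2. For general difference distortions, the Shannon lower bound [2] is known to become tight as the distortion tends to zero [3], [4]. Similarly, general covering estimates for convex bodies [5] match the volume bound in the limit of vanishing radius.
3. For Schatten norms, Hinrichs, Prochno and Vybíral [6] determined the entropy numbers of all the natural embeddings up to multiplicative constants. The asymptotic volumes of the balls are known exactly [7], [8], [9].

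To our knowledge, the exact asymptotics at a fixed rate have remained open for every Schatten norm other than the Frobenius norm.

There is a classical reason to expect the volume bound to be loose. Equality in the Shannon lower bound requires the source to be the sum of the reproduction and an independent error that is uniform on the distortion ball. By Cramér's theorem, a Gaussian vector has no such summand. However, Bercovici and Voiculescu [10] discovered that Cramér's theorem fails in free probability (see also [11]).

In this paper we show that, for large matrices, a decomposition of the limiting *spectrum* is all that the quantizer needs. For the spectral norm we find exactly when this decomposition exists, and we prove that it is also necessary. This gives the rate-distortion function below an explicit critical distortion and shows that the critical distortion is sharp. A two-stage version of the code covers the entire Frobenius ball. It gives the sharp constant in the estimates of [6] for the domain $S_2^n$, at every fixed rate of at least $4$ bits per real entry.

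## II. SOURCE MODEL

Matrices are real ($\beta=1$) or complex ($\beta=2$) of size $m\times n$, with $m\le n$ and $m/n\to\lambda\in(0,1]$. The real dimension is $d=\beta mn$, and we let $a=1+\lambda$. Logarithms are natural, and rates are per real dimension.

Let $s(A)$ be the vector of singular values of $A$ in decreasing order. Their empirical distribution is the *singular law* of $A$. We use the normalized norms
$$|v|_q=\Big(\frac1m\sum_{i=1}^m|v_i|^q\Big)^{1/q},\qquad |A|_q=|s(A)|_q,\qquad \|A\|=|A|_\infty ,$$
and the balls $\mathcal B_q(D)=\{A:|A|_q\le D\}$. Recall that $|A|_q\le\|A\|$ and that $|s(A)-s(B)|_q\le|A-B|_q$ (Mirsky's inequality). For a pair $g=(U,V)$ of orthogonal or unitary matrices we write $g\cdot A=UAV$. The word *invariant* refers to this action.

The source $X$ has i.i.d. centered Gaussian entries of variance $1/n$, circularly symmetric if $\beta=2$. Its density at $A$ is
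$$\exp\Big(-h+\frac d2\big(1-|A|_2^2\big)\Big),\qquad h=\frac d2\log\frac{2\pi e}{\beta n}. \tag{1}$$
Its singular law converges to the Marchenko–Pastur singular law $\gamma$, and $\|X\|\to1+\sqrt\lambda$ in probability. For a law $\mu$, we write $\theta\mu$ for its dilation by $\theta$.

The rate-distortion function $R_q(D)$ is the infimum of the numbers $R$ with the following property. For every $\eta>0$ there are codebooks $\mathcal C_n$ such that $\log|\mathcal C_n|\le d(R+\eta)$ for large $n$ and
$$\mathbb P\big(X\in\mathcal C_n+\mathcal B_q(D+\eta)\big)\to1 .$$
Its worst-case counterpart is $\mathcal N_q(D)$, the least number of translates of $\mathcal B_q(D)$ that cover $\mathcal B_2(1)$.

By [9, Theorem A],
$$\operatorname{vol}\mathcal B_\infty(1)=\pi^{d/2}\prod_{i=0}^{m-1}\frac{\Gamma(1+\beta i/2)}{\Gamma(1+\beta(n+i)/2)} .$$
Stirling's formula then gives, for $q=\infty$,
$$\log\operatorname{vol}\mathcal B_q(D)=h+d\log(D/c_q)+o(d), \tag{2}$$
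where
$$\log c_\infty=\frac12+\frac12\int_0^1\!\!\int_0^1\log(x+\lambda y)\,dx\,dy
=\frac{(1+\lambda)^2\log(1+\lambda)-\lambda^2\log\lambda}{4\lambda}-\frac14 . \tag{3}$$
Whenever (2) holds, a comparison of volumes (Appendix I) yields
$$R_q(D)\ge\log\frac{c_q}D,\qquad \liminf_{n\to\infty}\frac1d\log\mathcal N_q(D)\ge\log\frac{c_q}D. \tag{4}$$
The following sections examine when these bounds are attained.

## III. MEAN-SQUARE QUANTIZATION

The simplest approach ignores the matrix structure and uses an optimal Gaussian vector quantizer. At rate $R$, this attains the Frobenius error $e^{-R}$. Its spectral performance is described by the following result.

*Theorem 1:* Suppose that $\log|\mathcal C_n|\le dR+o(d)$, that $\widehat X\in\mathcal C_n$, and that $|X-\widehat X|_2\to e^{-R}$ in probability. Then the singular law of $X-\widehat X$ converges in probability to $e^{-R}\gamma$. In particular, for every $\eta>0$,
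$$\mathbb P\big(\|X-\widehat X\|\ge(1+\sqrt\lambda)e^{-R}-\eta\big)\to1 . \tag{5}$$

*Proof:* See Appendix I. ∎

For square matrices, the constant in (5) is $2$, while (4) allows $c_\infty=2e^{-1/4}$. Therefore, a code can approach (4) only by giving up mean-square optimality.

## IV. SPECTRAL-NORM QUANTIZATION

### A. Gaussian Matrices

Let $\mu_D$ be the limiting singular law of a matrix $E$ uniform on $\mathcal B_\infty(D)$. We look for a codeword $Y$ such that $Y+E$ has the spectrum of the source. In terms of the rectangular free convolution $\boxplus_\lambda$ of [12], we need a compactly supported law $\nu$ such that
$$\gamma=\nu\boxplus_\lambda\mu_D . \tag{6}$$
If $Y$ has singular law $\nu$, then almost none of the volume of the ball around $Y$ is spent on atypical matrices. The code consists of random rotations of $Y$, followed by a low-rank correction of negligible rate. Our main result is the following.

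*Theorem 2:* Let $D_c=\sqrt{1+2\lambda}-\sqrt\lambda$. Then
$$R_\infty(D)=\log\frac1D+\frac{(1+\lambda)^2\log(1+\lambda)-\lambda^2\log\lambda}{4\lambda}-\frac14,\qquad 0<D\le D_c . \tag{7}$$
For every $D>D_c$, $R_\infty(D)$ is strictly larger than the right-hand side of (7).

*Proof:* See Appendices II and III. ∎

By (3), $c_\infty$ is increasing in $\lambda$, so $c_\infty\le2e^{-1/4}$. Also, $D_c\ge1/\sqrt2$. Hence (7) covers all rates above $1.14$ bits, for every aspect ratio. In the square case, the least spectral distortion at $\rho\ge1.09$ bits per real entry is exactly $2e^{-1/4}\,2^{-\rho}$.

### B. Arbitrary Matrices

A matrix in $\mathcal B_2(1)$ may have a spectrum with no decomposition of the form (6), and its spectral norm may be as large as $\sqrt m$. We handle this by successive refinement [13]. A first stage spends half a bit per real entry on a Gaussian codebook, whose performance depends only on the norm of the input [14]. The residual then contains a Gaussian component, and it is enough to decompose that component.

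*Theorem 3:* For $0<D\le D_c/2$,
$$\lim_{n\to\infty}\frac1d\log\mathcal N_\infty(D)=\log\frac{c_\infty}D .$$

*Proof:* See Appendix IV. ∎

Thus, spectral-norm balls of a fixed radius cover the Euclidean ball with density $e^{o(d)}$.

## V. OTHER SCHATTEN NORMS

In this section $m=n$ and $1\le q<\infty$. By [7] and [8, Theorem 1], (2) holds with
$$c_q=\frac{2e^{\frac1{2q}-\frac14}}{b_q},\qquad b_q=\left(\frac{2\sqrt\pi\,\Gamma(\frac q2+1)}{\Gamma(\frac{q+1}2)}\right)^{1/q}. \tag{8}$$
For example, $c_2=1$, and $c_1=2e^{1/4}/\pi$ for the nuclear norm.

*Theorem 4:* For $0<D\le1/(3b_q)$ we have $R_q(D)=\log(c_q/D)$. For $0<D\le1/(6b_q)$ we have $\frac1d\log\mathcal N_q(D)\to\log(c_q/D)$.

*Proof:* See Appendix V. ∎

Let $S_q^n$ be the space of $n\times n$ matrices with the unnormalized Schatten norm. The entropy number $e_k(S_2^n\to S_q^n)$ is the infimum of the radii at which $2^{k-1}$ balls of $S_q^n$ cover the unit ball of $S_2^n$.

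*Corollary 1:* Let $1\le q\le\infty$ and $k/(\beta n^2)\to\rho\in[4,\infty)$. Then
$$e_k(S_2^n\to S_q^n)=(1+o(1))\,c_q\,2^{-\rho}\,n^{1/q-1/2}.$$
For $q=\infty$, this holds for all $\rho\ge2.09$, with $c_\infty=2e^{-1/4}$.

*Proof:* A radius $\varepsilon$ corresponds to $D=\varepsilon n^{1/2-1/q}$. Since $6b_qc_q\le12e^{1/4}<2^4$ and $2c_\infty/D_c<2^{2.09}$, the value $D=c_q2^{-\rho}$ is interior to the range of Theorem 4 or Theorem 3. Apply that theorem at slightly larger and slightly smaller values of $D$. ∎

## VI. NUMERICAL VALUES AND CONCLUSIONS

Table I evaluates (3) and Theorem 2. The critical rate is $\log_2(c_\infty/D_c)$. The last column is $\log_2((1+\sqrt\lambda)/c_\infty)$. By Theorem 1, any mean-square optimal code needs at least this much extra rate to reach a given spectral distortion $D\le D_c$.

**Table I.** Rates are in bits per real entry.

| $\lambda$ | $c_\infty$ | $1+\sqrt\lambda$ | $D_c$ | Critical rate | Saving |
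|---|---|---|---|---|---|
| $1$ | 1.558 | 2.000 | 0.732 | 1.089 | 0.361 |
| $1/2$ | 1.340 | 1.707 | 0.707 | 0.922 | 0.349 |
| $1/4$ | 1.204 | 1.500 | 0.725 | 0.732 | 0.318 |
| $1/16$ | 1.069 | 1.250 | 0.811 | 0.400 | 0.225 |

We conclude that the volume bound for large matrices is exact already at about one bit per real entry. Several questions remain open. We do not determine $R_\infty(D)$ for $D>D_c$. The ranges in Theorems 3 and 4 are not claimed to be sharp. Finally, the codes are random, and we do not provide an efficient encoder.

## APPENDIX I

Each singular value is a $1$-Lipschitz function of the entries. Hence, for any deterministic $A$ and $0<\theta\le1$, the Gaussian Poincaré inequality gives
$$\mathbb E\,\big|s(A+\theta X)-\mathbb E\,s(A+\theta X)\big|_2^2\le1/n . \tag{9}$$
Let $\tau_0=\mathbb E\,s(X)$. By (9), the empirical law of $\tau_0$ tends to $\gamma$, and $|\tau_0|_2\to1$. The set
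$$\mathcal T_0=\{A:\ |s(A)-\tau_0|_2\le n^{-1/4},\ \|A\|\le3\}$$
has probability tending to $1$, and on it the density (1) is $e^{-h+o(d)}$. Therefore, for every codebook and every Borel set $\mathcal S$,
$$\mathbb P(X\in\mathcal C_n+\mathcal S)\le o(1)+|\mathcal C_n|\,e^{-h+o(d)}\max_{Y\in\mathcal C_n}\operatorname{vol}\big(\mathcal T_0\cap(Y+\mathcal S)\big). \tag{10}$$
Taking $\mathcal S=\mathcal B_q(D+\eta)$ and letting $\eta\to0$ proves the first bound in (4). The second follows from (2) and $\operatorname{vol}\mathcal B_2(1)=e^{h+o(d)}$.

To prove Theorem 1, choose $D_n\to e^{-R}$ such that $\mathbb P(|X-\widehat X|_2\le D_n)\to1$. Fix $\varepsilon>0$ and let
$$\mathcal S=D_n\,\{A:\ |A|_2\le1,\ |s(A)-\tau_0|_2>\varepsilon\}.$$
The density (1) is at least $e^{-h}$ on $\mathcal B_2(1)$. By (9) and Gaussian concentration, for large $n$,
$$\operatorname{vol}\mathcal S\le D_n^de^h\,\mathbb P\big(|s(X)-\tau_0|_2>\varepsilon\big)\le D_n^de^{h-d\varepsilon^2/8}.$$
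Thus (10) gives $\mathbb P(X-\widehat X\in\mathcal S)\to0$, which proves the convergence of the singular law. Since the support of $\gamma$ reaches $1+\sqrt\lambda$, (5) follows.

## APPENDIX II

For a compactly supported singular law $\mu$, define $M_\mu$, and $C_\mu$ near $0$, by
$$M_\mu(z)=\int\frac{zs^2}{1-zs^2}\,d\mu(s),\qquad C_\mu\big(z\,\Pi(M_\mu(z))\big)=M_\mu(z),\qquad \Pi(M)=(1+M)(1+\lambda M).$$
We use the following facts from [12], [15].

- The function $C_\mu$ determines $\mu$, and $C_{\nu\boxplus_\lambda\mu}=C_\nu+C_\mu$. Also, $C_\gamma(t)=t$.
- Let $Y_n$ be deterministic and let $E_n$ have an invariant distribution, both with bounded spectral norms. If their singular laws tend to $\nu$ and (in probability) to $\mu$, then that of $Y_n+E_n$ tends to $\nu\boxplus_\lambda\mu$ in probability.
- For $\lambda=1$, $\boxplus_\lambda$ is the ordinary free convolution of the symmetrized laws.

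The $m\times n$ corner of an $N\times N$ Haar matrix has density proportional to $\det(I-EE^{\mathsf H})^{\beta(N-m-n+1)/2-1}$ on $\mathcal B_\infty(1)$ [16]. It is therefore uniform when $N=m+n+2-\beta$.

The limiting law of $EE^{\mathsf H}$ is that of a projection of trace $1/a$, compressed by a free projection of trace $\lambda/a$. Its $S$-transform is $(a+\lambda M)/(1+\lambda M)$, by the product rule [17]. It follows that $M=M_{\mu_D}(z)$ satisfies $D^2z\,\Pi(M)=M(a+\lambda M)$. In other words, $u=C_{\mu_D}(t)$ is the root, vanishing at $t=0$, of
$$u(a+\lambda u)=D^2t. \tag{11}$$

We need an inversion lemma. Its use to construct a law from a prescribed transform follows the method of [10].

*Lemma 1:* Let $f$ be meromorphic near the disc $|w|\le r$ and real on the real axis. Suppose that its only pole is a simple pole at $0$ with positive residue, and that $\operatorname{Im}f\le0$ on the lower semicircle. Then every $\xi$ with $\operatorname{Im}\xi>0$ has exactly one preimage $w(\xi)$ in the open lower half-disc, and $w(\xi)$ is analytic. Moreover, $w$ extends analytically, with real values on the real axis, to a neighborhood of $\infty$, where it vanishes. It extends in the same way near every point $f(w_0)$ with $0<|w_0|<r$, $w_0$ real and $f'(w_0)<0$.

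*Proof:* Apply the argument principle to $f-\xi$ on $\{\varepsilon<|w|<r,\ \operatorname{Im}w<0\}$. Along the two real segments and the outer arc, $f-\xi$ stays in the lower half-plane. As $\varepsilon\to0$, its argument there increases from $-\pi$ to $0$. The inner arc contributes another $\pi$. Hence there is exactly one zero, and it is simple. At $\infty$ and at $f(w_0)$, the local inverse of $f$ sends the upper half-plane into the lower half-disc. By uniqueness it agrees with $w$. ∎

*Lemma 2:* Equation (6) has a compactly supported solution $\nu$ if and only if $D\le D_c$.

*Proof:* Let
$$t(u)=\frac{u(a+\lambda u)}{D^2},\qquad \varphi(u)=t(u)-u .$$
The quadratic $\varphi$ attains its minimum $\varphi_*=-(a-D^2)^2/(4\lambda D^2)$ at $u_*=-(a-D^2)/(2\lambda)$. The condition $D\le D_c$ reads $a-D^2\ge2\sqrt\lambda D$. Thus it is equivalent to
$$D^2\le a\quad\text{and}\quad\varphi_*\le-1. \tag{12}$$

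*Necessity.* Suppose that (6) holds. Put $M=M_\nu(z)$, $t=z\Pi(M)$ and $u=t-M$. Then (11) holds for small $z$, and by analyticity for all $z<0$. The first-order term at $z=0$ gives $\int s^2d\nu=1-D^2/a$, so $D^2\le a$.

For $z<0$ we have $-1<M\le0$, and (11) gives $-a^2/(4\lambda D^2)\le t\le0$. As $z\to-\infty$, this forces $\Pi(M)\to0$, so $M\to-1$. Since $M=\varphi(u)\ge\varphi_*$, we obtain (12).

*Sufficiency.* Assume (12). Set $u=aw/(\lambda(1-w))$, which is increasing in real $w<1$, and let $f=\Pi(\varphi(u))/t(u)$. Expanding, we find
$$f(w)=\frac{\lambda D^2}{a^2}\Big(\frac1w-2+w\Big)+a-D^2+2D^2w-\frac{2aw}{1-w}+\frac{a^2}{D^2}\frac{w}{(1-w)^2}.$$
On the real axis we also have
$$\frac{df}{du}=\frac{(a+2\lambda\varphi)\,\varphi'\,t-\Pi(\varphi)\,t'}{t^2}. \tag{13}$$
On $[u_*,0)$ we have $t<0$, $\varphi'\ge0$ and $t'=\varphi'+1>0$.

Choose $u_0\in[u_*,0)$ with $\varphi(u_0)=\max\{\varphi_*,-1/\lambda\}$. Since $u_0>-a/(2\lambda)$, it corresponds to $w=-r$ for some $0<r<1$. There are two cases at $u_0$.

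- If $\varphi(u_0)=\varphi_*$, then $\varphi'=0$ and $\Pi(\varphi)\le0$.
- If $\varphi(u_0)=-1/\lambda$, then $\Pi(\varphi)=0$ and $a+2\lambda\varphi=\lambda-1\le0$.

In both cases, (13) gives $f'(-r)\ge0$.

On the circle $|w|=r$ we have $\operatorname{Im}f(w)=\psi(|1-w|^{-2})\operatorname{Im}w$, where
$$\psi(\zeta)=\frac{a^2}{D^2}(1-r^2)\zeta^2-2a\zeta+2D^2-\frac{\lambda D^2}{a^2}(r^{-2}-1).$$
The argument of $\psi$ is at least $\zeta_0=(1+r)^{-2}$. Moreover,
$$\psi(\zeta_0)=f'(-r)\ge0,\qquad \psi'(\zeta_0)=2a\Big(\frac{a(1-r)}{D^2(1+r)}-1\Big)=2a\varphi'(u_0)\ge0 .$$
Since $\psi$ is convex, it is nonnegative on $[\zeta_0,\infty)$. Hence Lemma 1 applies to $f$.

Define $\Psi(\xi)=\varphi(u(w(\xi)))$. On the open lower half-disc, $\operatorname{Im}u<0$ and $\operatorname{Re}u>u_0$. Therefore
$$\operatorname{Im}\Psi=\varphi'(\operatorname{Re}u)\operatorname{Im}u<0 .$$
Also, $\Psi$ is analytic near $\infty$, vanishes there, and is real for large real $\xi$. By the Nevanlinna representation, $\Psi(\xi)=\int(\xi-y)^{-1}d\omega(y)$ for a finite positive measure $\omega$ with compact support.

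Let $u_1\in[u_0,0)$ satisfy $\varphi(u_1)=-1$. On $(u_1,0)$ we have $-1<\varphi<0$, so (13) is negative, and $f$ decreases from $0$ to $-\infty$. By Lemma 1, $\Psi$ is real analytic on $(-\infty,0)$, and $\Psi(0^-)=-1$. Thus $\omega$ is carried by $(0,\infty)$, and $\int y^{-1}d\omega(y)=1$.

Let $\nu$ be the law of $\sqrt y$ under $y^{-1}d\omega(y)$. Then $M_\nu(z)=\Psi(1/z)=\varphi(u)$, and the relation $f=1/z$ reads $z\Pi(M_\nu(z))=t(u)$. Hence $C_\nu(t)=t-u=C_\gamma(t)-C_{\mu_D}(t)$, which is (6). ∎

## APPENDIX III

We first show that errors of small Frobenius norm are cheap to correct.

*Lemma 3:* For all $L,\eta>0$ and all sufficiently small $\delta>0$, the set $\mathcal Z=\{Z:\|Z\|\le2L,\ |Z|_2\le2\delta\}$ is covered by at most $e^{\eta d}$ translates of $\mathcal B_\infty(\eta)$.

*Proof:* At most $j=\lfloor16\delta^2m/\eta^2\rfloor$ singular values of $Z$ exceed $\eta/2$. Hence $Z$ is within $\eta/2$ of a product $Z_1Z_2$, where $Z_1$ is $m\times j$ with $\|Z_1\|\le2L$, and $Z_2$ is $j\times n$ with $\|Z_2\|\le1$. Replace the two factors by points of nets of accuracy $\eta/4$ and $\eta/(8L)$ in their respective balls. This adds an error of at most $\eta/2$. The number of pairs is at most $(1+16L/\eta)^{\beta j(m+n)}$, and $\beta j(m+n)\le32\delta^2d/\eta^2$. ∎

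We call a sequence of invariant Borel sets $\mathcal E_n$ an *error family* for $(q,D)$, with law $\mu$, if:

- the sets are uniformly bounded in spectral norm, and $\mathcal E_n\subset\mathcal B_q(D+o(1))$;
- $\log\operatorname{vol}\mathcal E_n\ge h+d\log(D/c_q)-o(d)$;
- the singular law of a uniform element of $\mathcal E_n$ tends to $\mu$ in probability.

The balls $\mathcal B_\infty(D)$ form an error family for $(\infty,D)$, with law $\mu_D$.

*Lemma 4:* Let $0<\theta\le\sigma\le1$. Suppose that an error family for $(q,D)$ has law $\mu$, and that $\theta\gamma=\nu\boxplus_\lambda\mu$ with $\nu$ compactly supported. Then, for every $\eta>0$, there are probability measures $Q_n$ such that
$$Q_n\big(A+\theta X+\mathcal B_q(D+2\eta)\big)\ge\exp\Big(-d\Big(\log\frac{c_q\sigma}D+3\eta\Big)\Big) \tag{14}$$
with probability tending to $1$, uniformly over deterministic $A$ with $|A|_2^2\le\sigma^2-\theta^2$.

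*Proof:* Take deterministic matrices $Y=Y_n$, bounded in spectral norm, whose singular laws tend to $\nu$. Fix $L\ge3$ such that $\|Y\|\le L$ and $\|Y+E\|\le L$ for all $E\in\mathcal E_n$. Fix $\delta$ as in Lemma 3, with $\log(1+\delta/\sigma)<\eta$.

Let $Q_n$ be the law of $g\cdot\bar Y+\bar Z$, where the following variables are independent:

- $g$ is Haar distributed;
- $\bar Y$ is uniform over the diagonal matrices with diagonal entries in $n^{-1}\mathbb Z\cap[0,n]$;
- $\bar Z$ is uniform over the centers given by Lemma 3.

The measure $Q_n$ does not depend on $A$. For uniformity, it therefore suffices to treat an arbitrary admissible sequence $A=A_n$.

Let $\tau=\mathbb E\,s(A+\theta X)$, so that $|\tau|_2\le\sigma$. Consider the invariant set
$$\mathcal T=\{W:\ |s(W)-\tau|_2\le\delta,\ \ |s(W)-s(A)|_\infty\le L\}.$$
By (9), and since $\mathbb P(\|X\|\le3)\to1$, we have $\mathbb P(A+\theta X\in\mathcal T)\to1$. Also $\mathcal T\subset\mathcal B_2(\sigma+\delta)$, so (1) gives $\operatorname{vol}\mathcal T\le(\sigma+\delta)^de^h$.

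Let $E$ be uniform on $\mathcal E_n$, with $E$, $X$ and $g$ independent. The matrices $\theta X$ and $g\cdot(Y+E)$ are distributed, respectively, as
$$g\cdot\operatorname{diag}(\theta s(X))\qquad\text{and}\qquad g\cdot\operatorname{diag}(s(Y+E)).$$
The two vectors of singular values are bounded with probability tending to $1$, and they have the same limiting law $\theta\gamma$. Their distance in $|\cdot|_2$ therefore tends to zero in probability. This coupling, (9) and the bound $\|Y+E\|\le L$ give
$$\mathbb P\big(A+g\cdot Y+g\cdot E\in\mathcal T\big)\to1 .$$
For each fixed $g$, the matrix $g\cdot E$ is uniform on $\mathcal E_n$. Hence, for large $n$, some $Y'=A+g_0\cdot Y$ satisfies
$$\operatorname{vol}\big(\mathcal T\cap(Y'+\mathcal E_n)\big)\ge\tfrac12\operatorname{vol}\mathcal E_n .$$

Let $p(W)=\mathbb P_g(W\in g\cdot Y'+\mathcal E_n)$. This depends only on $s(W)$ and $s(Y')$. By invariance and Fubini's theorem, $\int_{\mathcal T}p\ge\frac12\operatorname{vol}\mathcal E_n$. Consequently, for large $n$, some $W_0\in\mathcal T$ satisfies
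$$p(W_0)\ge\frac{\operatorname{vol}\mathcal E_n}{2\operatorname{vol}\mathcal T}\ge\exp\Big(-d\Big(\log\frac{c_q\sigma}D+\eta\Big)\Big).$$

Now take any $W\in\mathcal T$. Let $W'$ have the singular vectors of $W$ and the singular values of $W_0$. Then $p(W')=p(W_0)$ and $W-W'\in\mathcal Z$. Some value of $\bar Z$ is within $\eta$ of $W-W'$ in spectral norm. Since $\|Y'\|\le\sqrt m+L\le n$ for large $n$, some value of $\bar Y$ is within $1/n$ of $\operatorname{diag}(s(Y'))$. It follows that, for large $n$,
$$Q_n\big(W+\mathcal B_q(D+2\eta)\big)\ge(n^2+1)^{-m}e^{-\eta d}p(W_0).$$
This proves (14). ∎

*Proof of Theorem 2:* Let $D\le D_c$. By Lemma 2, we may apply Lemma 4 with $A=0$ and $\theta=\sigma=1$. Denote the right-hand side of (14) by $p_*$, and draw $\lceil n/p_*\rceil$ independent codewords from $Q_n$. The probability that none is within $D+2\eta$ of $X$ is at most $o(1)+e^{-n}$. Some deterministic codebook performs at least as well. Since $\eta$ is arbitrary, this and (4) prove (7).

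Conversely, suppose that $R_\infty(D)=\log(c_\infty/D)$. A diagonal argument gives radii $D_n\to D$ and codebooks such that
$$\log|\mathcal C_n|\le d\log(c_\infty/D)+o(d),\qquad \mathbb P\big(X\in\mathcal C_n+\mathcal B_\infty(D_n)\big)\to1 .$$
By (10) and (2), there are matrices $Y_n$ such that, for $E$ uniform on $\mathcal B_\infty(D_n)$,
$$\mathbb P(Y_n+E\in\mathcal T_0)\ge e^{-o(d)}. \tag{15}$$
In particular, $\|Y_n\|\le3+D_n$.

Realize $E/D_n$ as the corner of a Haar matrix in $SO(N)$ or $U(N)$, as in Appendix II. The function $\Phi=|s(Y_n+E)-\tau_0|_2$ is $(D_n/\sqrt m)$-Lipschitz on this group for the Frobenius metric. On these groups, an $\ell$-Lipschitz function deviates from its mean by more than $\varepsilon$ with probability at most $2\exp(-\kappa N\varepsilon^2/\ell^2)$, where $\kappa>0$ is absolute [18, Ch. 5]. For $\Phi$, this probability is exponentially small in $d$. Hence (15) forces $\mathbb E\,\Phi\to0$, and the singular law of $Y_n+E$ tends to $\gamma$.

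Along a subsequence, the singular law of $Y_n$ tends to a compactly supported law $\nu$. Then (6) holds, and Lemma 2 gives $D\le D_c$. ∎

## APPENDIX IV

We prove the following statement. If an error family for $(q,D)$ has law $\mu$, and $\frac12\gamma=\nu\boxplus_\lambda\mu$ with $\nu$ compactly supported, then for every $\eta>0$,
$$\limsup_{n\to\infty}\frac1d\log\mathcal N_q(D+3\eta)\le\log\frac{c_q}D+4\eta. \tag{16}$$

Take $Q_n$ from Lemma 4 with $\theta=1/2$ and $\sigma=1/\sqrt2$. Fix $S\in\mathcal B_2(1)$. Let $P_S$ be the law of $Y_1=(S-X)/2$, and let $Q_n'$ be the law of $X/\sqrt2$. The relative entropy between these two Gaussian laws is
$$\mathrm{KL}(P_S\,\|\,Q_n')=\frac d2\Big(\log2-\frac12+\frac{|S|_2^2}2\Big)\le\frac d2\log2 .$$
The residual $S-Y_1=S/2+X/2$ has the form required in Lemma 4. Let $\mathcal G_S$ be the set of values of $Y_1$ whose residual satisfies (14). Then $P_S(\mathcal G_S)\to1$ uniformly in $S$. The data processing inequality gives
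$$-\log Q_n'(\mathcal G_S)\le\frac{\mathrm{KL}(P_S\,\|\,Q_n')+\log2}{P_S(\mathcal G_S)}\le\frac d2\log2+o(d).$$
The term $\frac d2\log2$ cancels $d\log\sigma$ in (14). Therefore, for large $n$ and every $S\in\mathcal B_2(1)$,
$$(Q_n'*Q_n)\big(S+\mathcal B_q(D+2\eta)\big)\ge p_1:=\exp\Big(-d\Big(\log\frac{c_q}D+4\eta\Big)\Big).$$

The ball $\mathcal B_2(1)$ has an $\eta$-net in spectral norm with $e^{O(d\log n)}$ points. Draw $\lceil d^2/p_1\rceil$ independent centers from $Q_n'*Q_n$. Each net point is farther than $D+2\eta$ from all the centers with probability at most $e^{-d^2}$. A union bound proves (16).

For Theorem 3, let $D\le D_c/2$ and $D'=D-3\eta>0$. Lemma 2 gives $\gamma=\nu\boxplus_\lambda\mu_{2D'}$, and hence $\frac12\gamma=(\frac12\nu)\boxplus_\lambda\mu_{D'}$. Apply (16) at $D'$, let $\eta\to0$, and use (4).

## APPENDIX V

Let $m=n$, $q<\infty$ and $b=Db_q$. The Ullman law has density
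$$\frac q\pi\int_{|x|}^1\frac{y^{q-1}}{\sqrt{y^2-x^2}}\,dy,\qquad |x|\le1 .$$
It is a mixture of arcsine laws on symmetric subintervals of $[-1,1]$, so its variance is at most $1/2$. Its $q$-th absolute moment is $b_q^{-q}$, and the mean of $\log|x-y|$ under two independent copies is $-\log2-1/(2q)$ [8]. Let $\mu$ be its dilation by $b$. We identify a singular law with its symmetrization.

We first construct an error family with law $\mu$. By [19], the empirical law of the squared singular values of a uniform element of $\mathcal B_\infty(1)$ satisfies a large deviation principle with speed $n^2$. The rate function is $-\frac\beta2\iint\log|x-y|$ plus a constant, and it vanishes at the squared arcsine law.

Squaring a symmetric law doubles the logarithmic integral, and for the arcsine law this integral is $-\log2$. Thus the rate at the squared Ullman law is $\beta/(2q)$.

Let $\mathcal E_n$ consist of the matrices in $\mathcal B_\infty(b)$ whose singular law is within Lévy distance $\varepsilon_n$ of $\mu$. If $\varepsilon_n\to0$ slowly enough, the large deviation lower bound gives
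$$\log\operatorname{vol}\mathcal E_n\ge h+d\log\frac b{c_\infty}-\frac d{2q}-o(d)=h+d\log\frac D{c_q}-o(d).$$
The singular values are bounded by $b$, so $|E|_q\to D$ uniformly on $\mathcal E_n$. Hence $\mathcal E_n$ is an error family for $(q,D)$.

Next, we show that $\gamma=\nu\boxplus_1\mu$ has a compactly supported solution when $b\le1/3$. Let $G$ be the Cauchy transform of $\mu$, and let $v\le b^2/2$ be its variance. Then
$$\frac1{G(\zeta)}=\zeta-\int\frac{d\omega(y)}{\zeta-y}$$
for a positive measure $\omega$ of mass $v$ on $[-b,b]$. Define $K(\zeta)=2/G(\zeta)-\zeta+G(\zeta)$. For $|\zeta|=2b$ and $\operatorname{Im}\zeta>0$, Jensen's inequality gives
$$\frac{\operatorname{Im}K(\zeta)}{\operatorname{Im}\zeta}=1+2\int\frac{d\omega(y)}{|\zeta-y|^2}-\int\frac{d\mu(y)}{|\zeta-y|^2}\le1+\frac{2v}{b^2}-\frac1{4b^2+v}\le2-\frac2{9b^2}\le0 .$$
Lemma 1 therefore applies to $f(w)=K(1/w)$ with $r=1/(2b)$.

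The function $\xi\mapsto G(1/w(\xi))$ maps the upper half-plane into the lower half-plane. Near $\infty$ it is analytic, odd and asymptotic to $1/\xi$. It is thus the Cauchy transform of a symmetric, compactly supported probability law $\nu$. At $z=G(\zeta)$, the $R$-transforms satisfy
$$\mathcal R_\nu(z)+\mathcal R_\mu(z)=\Big(K(\zeta)-\frac1z\Big)+\Big(\zeta-\frac1z\Big)=z .$$
This is the $R$-transform of the semicircle law, which is the symmetrization of $\gamma$.

If $D\le1/(3b_q)$, Lemma 4 and the random coding step in the proof of Theorem 2 give $R_q(D)\le\log(c_q/D)$. If $D\le1/(6b_q)$, we apply the decomposition at $2(D-3\eta)$, dilate it by $1/2$, and use (16) at $D-3\eta$ with $\eta\to0$. Together with (4), this proves Theorem 4.
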